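\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}

\begin{document}

\title[Generic turbulence and Hankel operators]{Generic turbulence for the cubic Szeg\H{o} equation on the line and an inverse problem for Hankel operators: short proofs}
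\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cubic Szeg\H{o} equation, Hankel operators, inverse spectral problem, model spaces}

\begin{abstract}
We give short proofs of two theorems of G\'erard and Pushnitski: generic solutions of the cubic Szeg\H{o} equation on the line are turbulent, and finite rank Hankel operators in the half-plane are parametrised by their spectral data. Our proof of the first theorem uses no inverse spectral theory and works for every Sobolev exponent $s>1/2$. The second theorem is reduced to linear algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Turbulent solutions of the cubic Szeg\H{o} equation}

We regard the Hardy class $H^2=H^2(\bbC_+)$ as the subspace of $L^2(\bbR)$ of functions with Fourier transform supported in $[0,\infty)$, and write $\bbP_+$ for the orthogonal projection onto it. Inner products are linear in the first argument. For $s>1/2$, put $W^{s,2}(\bbC_+)=H^2\cap W^{s,2}(\bbR)$, and let $\abs{D}^s$ be the Fourier multiplier $\abs{\xi}^s$.

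The \emph{cubic Szeg\H{o} equation}
\begin{equation}
i\partial_tu=\bbP_+(\abs{u}^2u),\qquad u(0)=u_0,
\label{sz}
\end{equation}
is due to G\'erard and Grellier \cite{GG} on the circle and to Pocovnicu \cite{OP1,OP2} on the line. We borrow one result about it, from \cite{OP1}: \emph{for $s>1/2$ and $u_0\in W^{s,2}(\bbC_+)$, there is a unique solution $u\in C(\bbR,W^{s,2}(\bbC_+))$.} Since $W^{s,2}(\bbR)$ is an algebra embedded in $L^\infty$, \eqref{sz} is an ordinary differential equation with a locally Lipschitz right side. Hence $u$ is $C^1$ in time and depends continuously on $u_0$, uniformly on compact time intervals.

\begin{theorem}\label{thm.generic}
Let $s>1/2$. For all $u_0$ in a dense $G_\delta$ subset of $W^{s,2}(\bbC_+)$, the solution of \eqref{sz} satisfies
$$
\int_1^\infty\frac{\norm{\abs{D}^su(t)}_{L^2}}{t^{2s}}\,dt=+\infty .
$$
\end{theorem}

The case $s=1$ is \cite[Theorem 1.1]{GP}, by G\'erard and Pushnitski. They derive it from the solution of an inverse spectral problem for the anti-linear \emph{Hankel operators}
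$$
H_uf=\bbP_+(u\overline f),\qquad f\in H^2,\quad u\in H^2\cap L^\infty .
$$
The \emph{singular values} of $H_u$ are the numbers $\lambda>0$ for which the \emph{Schmidt subspace} $\Ker(H_u^2-\lambda^2)$ is non-zero; $\lambda$ is \emph{multiple} if this subspace has dimension at least two. We obtain Theorem~\ref{thm.generic} from Baire's theorem and direct proofs of the following two statements.

\begin{proposition}\label{prp.growth}
Let $u_0\in H^2$ be rational, and assume that $H_{u_0}$ has a multiple singular value. Then for every $s>1/2$,
$$
\liminf_{t\to+\infty}t^{1-2s}\norm{\abs{D}^su(t)}_{L^2}>0 .
$$
\end{proposition}

\begin{proposition}\label{prp.dense}
The functions $u_0$ satisfying the hypothesis of Proposition~\ref{prp.growth} are dense in $W^{s,2}(\bbC_+)$ for every $s>1/2$.
\end{proposition}

The inverse spectral theorem is the other main result of \cite{GP}. Although it is no longer needed for Theorem~\ref{thm.generic}, we give a short proof of it as well. Its statement requires some terminology.

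\subsection{Model spaces and multipliers}

In this paper a \emph{Blaschke product} is always finite, non-constant and equal to $1$ at infinity. Thus it has the form $\theta=q^\#/q$, where $q$ is a monic polynomial of degree $d\geq1$ with zeros in the open lower half-plane, and $q^\#(x)=\overline{q(\overline x)}$. Its \emph{model space} is
$$
K_\theta=H^2\ominus\theta H^2=\{r/q:\ r\text{ a polynomial},\ \deg r<d\}.
$$
(The functions $r/q$ are orthogonal to $\theta H^2$, which has codimension $d$.) The map $f\mapsto\theta\overline f$, that is $r/q\mapsto r^\#/q$, is an involution of $K_\theta$.

For $\tau\geq0$, let $S(\tau)$ be multiplication by $e^{i\tau x}$ on $H^2$. The adjoint semigroup preserves $K_\theta$, and we define the operator $A_\theta$ on $K_\theta$ by
$$
S(\tau)^*|_{K_\theta}=e^{-i\tau A_\theta^*}.
$$
An \emph{isometric multiplier} on $K_\theta$ is a holomorphic function $p$ in $\bbC_+$ such that $f\mapsto pf$ is an isometry from $K_\theta$ into $H^2$.

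\subsection{The direct and inverse spectral problems}\label{sec.intro3}

Let $u\in H^2$ be rational and non-zero. Then $\Ran H_u=K_\theta$ for a Blaschke product $\theta$ (Lemma~\ref{lma.range}). Let $\lambda_1>\dots>\lambda_N>0$ be the singular values, $E_j$ the Schmidt subspaces, $P_j$ the orthogonal projections onto them, and $u_j=P_ju$.

\begin{theorem}\label{thm.direct}
For every $j$, the following holds.
\begin{enumerate}[\rm (i)]
\item
We have $u_j\neq0$ and $H_uu_j=\lambda_je^{i\varphi_j}u_j$ with $\varphi_j\in\bbR$. The number $\omega_j=\jap{A_\theta u_j,u_j}$ lies in $\bbC_+$.
\item
We have $E_j=p_jK_{\psi_j}$, with a Blaschke product $\psi_j$ and an isometric multiplier $p_j$ on $K_{\psi_j}$.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem 1.3]{GP}, and part (ii) is a special case of a theorem of \cite{GP2}. The representation in (ii) is not unique. For any choice of it, we call
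\begin{equation}
(\lambda_j,\psi_j,e^{i\varphi_j},\omega_j)_{j=1}^N
\label{data}
\end{equation}
\emph{spectral data} of $u$. The next statement is \cite[Theorem 1.4]{GP}.

\begin{theorem}\label{thm.inverse}
\begin{enumerate}[\rm (i)]
\item
The function $u$ is recovered from any choice of its spectral data by formula \eqref{formula} below.
\item
Every collection \eqref{data} with $\lambda_1>\dots>\lambda_N>0$, Blaschke products $\psi_j$, $\varphi_j\in\bbR$ and $\omega_j\in\bbC_+$ occurs as spectral data of a rational $u\in H^2$.
\end{enumerate}
\end{theorem}

\subsection{Comparison with earlier work}

The plan of creating a small multiple singular value and applying Baire's theorem comes from \cite{GP}. There the approximating symbols are produced by Theorem~\ref{thm.inverse}(ii), and their convergence is proved by estimating \eqref{formula} in a singular limit. We use instead the explicit family
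$$
u+\eps(\theta^2\psi-1),\qquad \deg\psi=2,
$$
for which $\eps$ is visibly a multiple singular value. Its shape, a rational function plus a function of constant modulus, is that of the Adamyan--Arov--Krein theorem \cite{AAK}.

Proposition~\ref{prp.growth} is proved in \cite{GP} for $s=1$ when exactly one singular value is multiple, by an asymptotic expansion of \eqref{formula}; growth for arbitrary multiplicities is stated there as an expectation. We only estimate a single eigenvector of a matrix. The mechanism, a pole approaching the real axis at the rate $t^{-2}$, is familiar from the example in \cite{OP2} and from the work of G\'erard and Lenzmann \cite{GL} on the Calogero--Moser equation. The evolution law in Section~\ref{sec.dyn} is the computation behind the explicit formula of \cite{GP3}; we prove it in full, in a gauge that shortens it. G\'erard and Grellier \cite{GG26} used the same law, with the splitting into linear and oscillating parts that we use in Section~\ref{sec.growth}, to study data with simple singular values.

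The identities of Sections~\ref{sec.model} and~\ref{sec.direct}, formula \eqref{formula}, and the way of excluding real eigenvalues in Section~\ref{sec.surj} are taken from \cite{GP} and reproved here. For surjectivity, \cite{GP} defines $u$ by \eqref{formula} and then identifies each item of its spectral data, using uniform resolvent bounds, contour integrals and a matrix version of a formula of Sarason. We construct the operator first, and a single unitary map identifies all the data. This method, balanced realisation, is not new: see Ober \cite{Ober} and Megretskii--Peller--Treil \cite{MPT}, and also \cite{LT,GPT,PT} for related inverse problems. What we add is a model built directly on $\bigoplus_jK_{\psi_j}$, and the remark that multipliers are recognised by commuting with $x$ (Lemma~\ref{lma.mult}). The same commutation replaces the analysis of multipliers in \cite[Section 3]{GP}.

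\subsection{The structure of the paper}

Section~\ref{sec.model} contains formulas for $A_\theta$, and Section~\ref{sec.direct} the proof of Theorem~\ref{thm.direct}(i). Theorems~\ref{thm.direct}(ii) and~\ref{thm.inverse} are proved in Section~\ref{sec.inverse}, which is not used afterwards. Section~\ref{sec.dyn} deals with the flow, and Section~\ref{sec.generic} completes the proof of Theorem~\ref{thm.generic}.

\section{Model spaces}\label{sec.model}

\subsection{The Fourier side}

Let $\widehat f(\xi)=\int_\bbR e^{-ix\xi}f(x)\,dx$, so that $\norm{f}^2=\frac1{2\pi}\int_0^\infty\abs{\widehat f}^2d\xi$ on $H^2$, and $S(\tau)^*$ shifts $\widehat f|_{(0,\infty)}$ to the left by $\tau$. The definition of $H_u$ gives
\begin{gather}
\jap{H_uf,h}=\jap{H_uh,f},\qquad S(\tau)^*H_u=H_uS(\tau),
\label{sym}
\\
\widehat{H_uf}(\xi)=\jap{S(\xi)^*u,f},\qquad\xi>0 .
\label{fourier}
\end{gather}
Let $\calD$ be the space of all $f\in H^2$ with $\widehat f|_{(0,\infty)}\in W^{1,2}(0,\infty)$, with the corresponding norm. Define the bounded maps $X:\calD\to H^2$ and $I_+:\calD\to\bbC$ by
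$$
\widehat{Xf}(\xi)=i\widehat f\,'(\xi)\quad(\xi>0),\qquad I_+(f)=\widehat f(0+).
$$
Taking into account the jump of $\widehat f$ at the origin, we have
\begin{equation}
xf=Xf+\frac{i}{2\pi}I_+(f),\qquad f\in\calD .
\label{xf}
\end{equation}
A function $f\in H^2$ satisfies $xf\in L^2$ if and only if $f\in\calD$ and $I_+(f)=0$. All rational functions in $H^2$ belong to $\calD$.

\subsection{The operator $A_\theta$}

\begin{lemma}\label{lma.A}
Let $\theta$ be a Blaschke product and $g=1-\theta\in K_\theta$. Then for $f\in K_\theta$,
\begin{gather}
I_+(f)=\jap{f,g},\qquad A_\theta^*f=Xf=xf+\frac1{2\pi i}\jap{f,g},
\label{Astar}
\\
A_\theta-A_\theta^*=\frac{i}{2\pi}\jap{\cdot,g}g .
\label{ImA}
\end{gather}
\end{lemma}

\begin{proof}
For $f=r/q$ we have $f\overline g=r/q-r/q^\#=O(x^{-2})$. Closing the contour in the lower half-plane, where $q^\#$ has no zeros, gives $\jap{f,g}=-2\pi i\lim_{x\to\infty}xf(x)$. By \eqref{xf}, this equals $I_+(f)$. Differentiating $S(\tau)^*f$ at $\tau=0$ gives $A_\theta^*f=Xf$. Finally, integration by parts on $(0,\infty)$ gives $\jap{f,Xh}-\jap{Xf,h}=\frac{i}{2\pi}I_+(f)\overline{I_+(h)}$, which is \eqref{ImA}.
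\end{proof}

We set $K_\theta^0=K_\theta\cap g^\perp$. By the lemma,
\begin{equation}
K_\theta^0=\{f\in K_\theta: xf\in K_\theta\},\qquad A_\theta f=A_\theta^*f=xf\quad\text{for }f\in K_\theta^0 .
\label{K0}
\end{equation}

\section{Direct spectral problem: proof of Theorem~\ref{thm.direct}(i)}\label{sec.direct}

Write the non-zero rational function $u\in H^2$ in lowest terms as $r/q$, with $q$ monic. Put $\theta=q^\#/q$ and $g=1-\theta$.

\subsection{The commutator of $A_\theta$ and $H_u^2$}

\begin{lemma}\label{lma.range}
We have $\Ker H_u=\theta H^2$, $\Ran H_u=K_\theta$ and $H_ug=u$. On $K_\theta$ we have $A_\theta^*H_u=H_uA_\theta$ and
\begin{equation}
A_\theta H_u^2-H_u^2A_\theta=\frac{i}{2\pi}\bigl(\jap{\cdot,H_u^2g}g-\jap{\cdot,u}u\bigr).
\label{comm}
\end{equation}
\end{lemma}

\begin{proof}
The equation $H_uf=0$ means that $\overline uf=r^\#f/q^\#\in H^2$, that is, $f\in\theta H^2$. By the symmetry in \eqref{sym}, the range lies in $K_\theta$; it is all of $K_\theta$, since $H_u$ is injective there. Next, $H_ug=\bbP_+(u-r/q^\#)=u$. Differentiating the second identity in \eqref{sym} on $K_\theta$ gives $A_\theta^*H_u=H_uA_\theta$. Consequently,
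$$
A_\theta H_u^2-H_u^2A_\theta=(A_\theta-A_\theta^*)H_u^2+H_u(A_\theta-A_\theta^*)H_u,
$$
and \eqref{comm} follows from \eqref{ImA}.
\end{proof}

\subsection{The projections of $g$}

We have $K_\theta=\bigoplus_jE_j$, and $H_u$ commutes with each $P_j$. Set
$$
g_j=P_jg,\qquad \nu_j=\norm{g_j},\qquad E_j^0=E_j\cap g_j^\perp=E_j\cap K_\theta^0 .
$$

\begin{lemma}\label{lma.gj}
We have $g_j\ne0$ and $u_j=\lambda_je^{-i\varphi_j}g_j$ for some $\varphi_j\in\bbR$. If $f\in E_j^0$, then $A_\theta f=xf\in E_j$.
\end{lemma}

\begin{proof}
Multiplying \eqref{comm} by $P_j$ on both sides gives $\lambda_j^2\jap{\cdot,g_j}g_j=\jap{\cdot,u_j}u_j$, so $u_j$ is a unimodular multiple of $\lambda_jg_j$. Hence the right side of \eqref{comm} vanishes on $E_j^0$, and $xf=A_\theta f\in E_j$ for $f\in E_j^0$. If $g_j$ were zero, multiplication by $x$ would preserve the finite-dimensional space $E_j$ and have an eigenvector there, which is impossible.
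\end{proof}

Since $u_j=H_ug_j$, we get $H_uu_j=\lambda_j^2g_j=\lambda_je^{i\varphi_j}u_j$. Also, by \eqref{ImA},
\begin{equation}
\omega_j=\lambda_j^2\jap{A_\theta g_j,g_j},\qquad 4\pi\Im\omega_j=\lambda_j^2\nu_j^4>0 .
\label{omega}
\end{equation}
This proves Theorem~\ref{thm.direct}(i).

\section{Inverse spectral problem: uniqueness and surjectivity}\label{sec.inverse}

\subsection{Realisations and multipliers}

Let $K\neq\{0\}$ be a finite-dimensional Hilbert space, $g\in K$, and $A$ a linear operator on $K$ such that
\begin{equation}
A-A^*=\frac{i}{2\pi}\jap{\cdot,g}g .
\label{abs}
\end{equation}
If $Af=\mu f$, then $4\pi\norm{f}^2\Im\mu=\abs{\jap{f,g}}^2$. Thus the eigenvalues lie in $\overline{\bbC_+}$, and eigenvectors with real eigenvalues are orthogonal to $g$.

\begin{lemma}\label{lma.real}
Assume that $A$ satisfies \eqref{abs} and has no real eigenvalues.
\begin{enumerate}[\rm (i)]
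\item
There are a Blaschke product $\theta$ and a unitary map $V:K\to K_\theta$ with $VA=A_\theta V$ and $Vg=1-\theta$.
\item
Let $H$ be an anti-linear bijection of $K$ with $\jap{Hf,h}=\jap{Hh,f}$ and $A^*H=HA$. Then $u=VHg$ satisfies $H_uV=VH$ and $\Ran H_u=K_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $f\in K$, the vector $f_\xi=e^{-i\xi A^*}f$ decays exponentially as $\xi\to+\infty$. Define $Vf\in H^2$ by $\widehat{Vf}(\xi)=\jap{f_\xi,g}$, $\xi>0$. By \eqref{abs},
$$
\frac{d}{d\xi}\norm{f_\xi}^2=-\frac1{2\pi}\abs{\jap{f_\xi,g}}^2,
$$
so $V$ is an isometry. Fourier inversion gives $Vf(x)=\frac1{2\pi i}\jap{(A^*-x)^{-1}f,g}$. By Cramer's rule, $\Ran V\subset K_\theta$, where $\theta=q^\#/q$ and $q(x)=\det(x-A^*)$. The dimensions agree, so $\Ran V=K_\theta$. By construction $S(\xi)^*V=Ve^{-i\xi A^*}$, whence $VA=A_\theta V$. Finally, $\jap{Vf,1-\theta}=I_+(Vf)=\jap{f,g}$, whence $Vg=1-\theta$.

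(ii) By anti-linearity, $e^{-i\xi A^*}H=He^{i\xi A}$. So \eqref{fourier} gives
$$
\widehat{H_uVf}(\xi)=\jap{e^{-i\xi A^*}Hg,f}=\jap{He^{i\xi A}g,f}=\jap{Hf,e^{i\xi A}g}=\widehat{VHf}(\xi).
$$
In particular, $\Ran H_u\supset K_\theta$. Since $u\in K_\theta$, the rank of $H_u$ is at most $\deg q$ by Lemma~\ref{lma.range}, and equality follows.
\end{proof}

\begin{lemma}\label{lma.mult}
Let $\psi$ be a Blaschke product and $W:K_\psi\to H^2$ a linear isometry with $W(xh)=xWh$ for all $h\in K_\psi^0$. Then $W$ is multiplication by an isometric multiplier.
\end{lemma}

\begin{proof}
Let $\psi=q^\#/q$ and $p=q\,W(1/q)$. By induction, $W(x^k/q)=p\,x^k/q$ for $0\le k<\deg q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.direct}(ii)}

The operator $A_j=P_jA_\theta|_{E_j}$ satisfies \eqref{abs} with the vector $g_j$. By Lemma~\ref{lma.gj}, it acts on $E_j^0$ as multiplication by $x$. So it has no eigenvectors in $E_j^0$, and hence no real eigenvalues. Let $V_j:E_j\to K_{\psi_j}$ be given by Lemma~\ref{lma.real}(i). The map $W=V_j^{-1}$ sends $K_{\psi_j}^0$ to $E_j^0$, and
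$$
W(xh)=WA_{\psi_j}h=A_jWh=xWh,\qquad h\in K_{\psi_j}^0 .
$$
Now apply Lemma~\ref{lma.mult}.\qed

\subsection{Uniqueness: proof of Theorem~\ref{thm.inverse}(i)}

With a collection \eqref{data} we associate the numbers $\nu_j>0$ given by $\lambda_j^2\nu_j^4=4\pi\Im\omega_j$, in agreement with \eqref{omega}, the matrix
\begin{equation}
\calA_{jj}=\frac{\omega_j}{4\pi\Im\omega_j},\qquad
\calA_{kj}=\frac{i}{2\pi}\,\frac{\lambda_j^2-\lambda_j\lambda_ke^{i(\varphi_j-\varphi_k)}}{\lambda_j^2-\lambda_k^2}\quad(k\ne j),
\label{calA}
\end{equation}
and the functions
$$
\beta_j=\frac{i\norm{e_j}^2}{4\pi}\,\frac{1+\psi_j}{1-\psi_j}+\frac{\Re\jap{A_{\psi_j}e_j,e_j}}{\norm{e_j}^2},\qquad\text{where } e_j=1-\psi_j .
$$
Put $Q(x)=\calA^*-\diag\{\beta_j(x)/\nu_j^2\}$; this is the matrix of \cite[Theorem 5.5]{GP}. We claim that if \eqref{data} are spectral data of $u$, then
\begin{equation}
u(x)=\frac1{2\pi i}\sum_{j,k=1}^N\bigl(Q(x)^{-1}\bigr)_{jk}\,\lambda_ke^{-i\varphi_k},\qquad\Im x>0 .
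\label{formula}
\end{equation}

The proof consists in expanding $A_\theta^*g_j$ along $K_\theta=\bigoplus_k(\bbC g_k\oplus E_k^0)$. First,
\begin{equation}
\jap{A_\theta g_j,g_k}=\nu_j^2\nu_k^2\calA_{kj}.
\label{entries}
\end{equation}
For $k=j$ this is \eqref{omega}. For $k\neq j$, apply \eqref{comm} to $g_j$, pair with $g_k$ and use Lemma~\ref{lma.gj}. Next, $A_\theta^*g_j\perp E_k^0$ for $k\ne j$, because $A_\theta E_k^0\subset E_k$.

It remains to find the component in $E_j^0$. Let $E_j=p_jK_{\psi_j}$ be the chosen representation. If $h\in K_{\psi_j}^0$, then $xp_jh\in E_j$, and so $p_jh\in E_j^0$ by \eqref{K0}. Comparing dimensions, we get $E_j^0=p_jK_{\psi_j}^0$. Taking orthogonal complements, we get $g_j=c\,p_je_j$ with a constant $c$. Therefore
$$
\jap{A_\theta^*g_j,p_jh}=\jap{g_j,p_jxh}=c\jap{e_j,xh}=c\jap{A_{\psi_j}^*e_j,h},\qquad h\in K_{\psi_j}^0 .
$$
Thus the required component is $c\,p_jw$, where $w$ is the projection of $A_{\psi_j}^*e_j$ onto $K_{\psi_j}^0$. By Lemma~\ref{lma.A},
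$$
w=xe_j+\frac{\norm{e_j}^2}{2\pi i}-\Bigl(\frac{\Re\jap{A_{\psi_j}e_j,e_j}}{\norm{e_j}^2}-\frac{i\norm{e_j}^2}{4\pi}\Bigr)e_j=(x-\beta_j)e_j .
$$
Collecting the components, we find
$$
xg_j+\frac{\nu_j^2}{2\pi i}=A_\theta^*g_j=(x-\beta_j)g_j+\nu_j^2\sum_k\overline{\calA_{jk}}\,g_k ,
$$
that is, $\sum_kg_k(x)Q_{kj}(x)=\frac1{2\pi i}$ for all $j$. We have $\Im\calA\ge0$ by \eqref{entries} and \eqref{ImA}, and $\Im\beta_j>0$ in $\bbC_+$. Hence $\Im Q(x)$ is negative definite for $\Im x>0$, and $Q(x)$ is invertible. Solving for $g_k(x)$ and using $u=\sum_k\lambda_ke^{-i\varphi_k}g_k$ gives \eqref{formula}.\qed

\subsection{Surjectivity: proof of Theorem~\ref{thm.inverse}(ii)}\label{sec.surj}

\emph{Step 1: the model.}
Given \eqref{data}, define $\nu_j$, $\calA$ and $e_j$ as above, and form the external orthogonal sums
$$
K=\bigoplus_jK_{\psi_j},\qquad K^0=\bigoplus_jK_{\psi_j}^0,\qquad A_0=\bigoplus_jA_{\psi_j}.
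$$
Let $g_j=\nu_je_j/\norm{e_j}$, placed in the $j$th summand, and $g=\sum_jg_j$. Define $H$ on the $j$th summand by
$$
Hh=-\lambda_je^{-i\varphi_j}\psi_j\overline h .
$$
Then $H^2=\lambda_j^2$ there, $Hg_j=\lambda_je^{-i\varphi_j}g_j$, and $HK^0=K^0$. On the $j$th summand, $H$ is the Hankel operator with the symbol $\lambda_je^{-i\varphi_j}e_j$. So $\jap{Hf,h}=\jap{Hh,f}$ and, by Lemma~\ref{lma.range}, $A_0^*H=HA_0$.

The $g_j$ form an orthogonal basis of $K\ominus K^0$. We define $A$ by changing the block of $A_0$ that corresponds to this subspace:
$$
\jap{Ag_j,g_k}=\nu_j^2\nu_k^2\calA_{kj},\qquad \jap{Af,h}=\jap{A_0f,h}\quad\text{if $f\in K^0$ or $h\in K^0$}.
$$
In particular, $Ah=xh$ for $h\in K_{\psi_j}^0$.

\emph{Step 2: the hypotheses of Lemma~\ref{lma.real}.}
The relations \eqref{abs} and $A^*H=HA$ mean that
$$
\jap{Af,h}-\jap{f,Ah}=\frac{i}{2\pi}\jap{f,g}\jap{g,h},\qquad\jap{Af,Hh}=\jap{Ah,Hf}.
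$$
If $f$ or $h$ lies in $K^0$, we may replace $A$ by $A_0$. Then both sides of the first identity vanish by \eqref{K0}, and the second holds by Step 1. For $f=g_j$ and $h=g_k$, the identities become
$$
\calA_{kj}-\overline{\calA_{jk}}=\frac{i}{2\pi},\qquad\lambda_ke^{i\varphi_k}\calA_{kj}=\lambda_je^{i\varphi_j}\calA_{jk},
$$
and both are read off from \eqref{calA}.

Suppose that $Z=\Ker(A-\mu)\ne\{0\}$ for a real $\mu$. Then $Z\perp g$, so $Z\subset\Ker(A^*-\mu)$, with equality by dimension. Now $A^*H=HA$ shows that $H$ preserves $Z$, and so $Z$ contains an eigenvector $f$ of $H^2$. As the $\lambda_j$ are distinct and $f\perp g$, we have $f\in K_{\psi_j}^0$ for some $j$. But then $\mu f=Af=xf$, which is impossible.

\emph{Step 3: the spectral data.}
Let $\theta$, $V$ and $u=VHg$ be given by Lemma~\ref{lma.real}. The singular values of $H_u$ are the $\lambda_j$, with $E_j=VK_{\psi_j}$ and $u_j=\lambda_je^{-i\varphi_j}Vg_j$. Hence
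$$
H_uu_j=\lambda_je^{i\varphi_j}u_j,\qquad\jap{A_\theta u_j,u_j}=\lambda_j^2\nu_j^4\calA_{jj}=\omega_j .
$$
For $h\in K_{\psi_j}^0$ we have $Vh\in K_\theta^0$, and so $V(xh)=VAh=A_\theta Vh=xVh$. By Lemma~\ref{lma.mult}, $E_j=p_jK_{\psi_j}$ with an isometric multiplier $p_j$.\qed

\section{The Szeg\H{o} flow}\label{sec.dyn}

\subsection{Algebraic identities}

For $u\in W^{s,2}(\bbC_+)$, $s>1/2$, write $H=H_u$ and define the bounded self-adjoint operator $T$ on $H^2$ by $Tf=u\,\bbP_+(\overline uf)$.

\begin{lemma}
We have
\begin{equation}
\bbP_+(\abs{u}^2f)=(T+H^2)f\quad(f\in H^2),\qquad H_{\bbP_+(\abs{u}^2u)}=TH+HT+H^3 .
\label{lax}
\end{equation}
If $f\in\calD$, then $Tf\in\calD$ and
\begin{equation}
I_+(Tf)=0,\qquad XTf-TXf=\frac{i}{2\pi}\jap{f,u}u .
\label{XT}
\end{equation}
\end{lemma}

\begin{proof}
Let $w=\bbP_+(\overline uf)$, so that $u\overline f=Hf+\overline w$. To get the first identity in \eqref{lax}, conjugate this relation, multiply by $u$ and apply $\bbP_+$. To get the second one, multiply the relation by $\abs{u}^2$ and apply $\bbP_+$, using the first identity and $\abs{u}^2\overline w=u\overline{Tf}$.

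Let $f\in\calD$. Since $\widehat w(\xi)=\jap{S(\xi)^*f,u}$ for $\xi>0$, we have $w\in\calD$, $Xw=\bbP_+(\overline uXf)$ and $I_+(w)=\jap{f,u}$. Multiplying \eqref{xf} for $w$ by $u$ gives $xTf=TXf+\frac{i}{2\pi}\jap{f,u}u\in L^2$, and \eqref{XT} follows.
\end{proof}

\subsection{The evolution of $X$}

\begin{lemma}\label{lma.flow}
Let $u$ solve \eqref{sz} in $W^{s,2}(\bbC_+)$, $s>1/2$, and put
$$
v(t)=e^{-itH_{u_0}^2}u_0,\qquad L(t)=\frac1{2\pi}\int_0^t\jap{\cdot,v(\tau)}v(\tau)\,d\tau .
$$
There are unitary operators $U(t)$ on $H^2$, mapping $\calD$ into itself, such that $H_{u(t)}^2U(t)=U(t)H_{u_0}^2$ and
$$
I_+(U(t)f)=I_+(f),\qquad XU(t)f=U(t)(X+L(t))f,\qquad f\in\calD .
$$
\end{lemma}

\begin{proof}
Let $H$ and $T$ correspond to $u(t)$, and solve $U'=-iTU$, $U(0)=I$. Then $U(t)$ is unitary. By \eqref{XT}, $T$ is also bounded on $\calD$ and norm continuous in $t$ there. So $t\mapsto U(t)f$ is $C^1$ in $\calD$ for $f\in\calD$, and $I_+(U(t)f)$ is constant.

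By \eqref{lax}, $H'=-i(TH+HT+H^3)$. As $H$ is anti-linear, this gives
$$
(H^2)'=H'H+HH'=-i(TH^2-H^2T),
$$
and so $U^*H^2U=H_{u_0}^2$. Next, $u'=-i(T+H^2)u$ gives $(U^*u)'=-iH_{u_0}^2U^*u$, and so $U^*u=v$. Finally, by \eqref{XT},
$$
(U^*XUf)'=-iU^*(XT-TX)Uf=\frac1{2\pi}\jap{f,v}v ,
$$
and it remains to integrate in $t$.
\end{proof}

\section{Generic turbulence: proof of Theorem~\ref{thm.generic}}\label{sec.generic}

\subsection{Growth: proof of Proposition~\ref{prp.growth}}\label{sec.growth}

We use the notation of Section~\ref{sec.direct} for the symbol $u_0$. Since $v(t)=\sum_{j=1}^Ne^{-it\lambda_j^2}u_j$, the operator $X+L(t)$ preserves $K_\theta$; let $M(t)$ be its restriction. The cross terms in $L(t)$ are integrals of oscillating exponentials, so
$$
M(t)=tL_\infty+O(1),\qquad L_\infty=\frac1{2\pi}\sum_{j=1}^N\jap{\cdot,u_j}u_j .
$$
As there is a multiple singular value, $N<\dim K_\theta$, and therefore $\det(M(t)/t)\to\det L_\infty=0$. Thus $M(t)$ has an eigenvalue $z=z(t)=o(t)$. Let $f=f(t)$ be a corresponding unit eigenvector. Pairing $(tL_\infty-z)f=O(1)$ with $u_j$ gives
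$$
\Bigl(\frac{t}{2\pi}\norm{u_j}^2-z\Bigr)\jap{f,u_j}=O(1),
$$
and so $\jap{f,u_j}=O(1/t)$. By Lemma~\ref{lma.gj}, $g$ is a linear combination of $u_1,\dots,u_N$. Hence
$$
\delta:=\abs{I_+(f)}=\abs{\jap{f,g}}=O(1/t).
$$

By Lemma~\ref{lma.flow}, the unit vector $h=U(t)f$ satisfies $Xh=zh$ and $\abs{I_+(h)}=\delta$. Thus $\widehat h(\xi)=I_+(h)e^{-iz\xi}$, and $\norm{h}=1$ forces $\delta>0$ and $\Im z=-\delta^2/4\pi$.

Write $f=H_{u_0}^2f_1$ with $f_1\in K_\theta$. Then $h=H_{u(t)}k$, where $k=H_{u(t)}U(t)f_1$ and $\norm{k}^2=\jap{f,f_1}\le\lambda_N^{-2}$. By \eqref{fourier}, for every $\xi>0$,
$$
\delta e^{-\delta^2\xi/4\pi}=\abs{\widehat h(\xi)}\le\lambda_N^{-1}\norm{S(\xi)^*u(t)}\le\lambda_N^{-1}\xi^{-s}\norm{\abs{D}^su(t)} .
$$
The choice $\xi=\delta^{-2}$ gives $\norm{\abs{D}^su(t)}\ge e^{-1/4\pi}\lambda_N\delta^{1-2s}$. Since $\delta=O(1/t)$, the proposition follows.\qed

\subsection{Density: proof of Proposition~\ref{prp.dense}}

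Rational functions are dense in $W^{s,2}(\bbC_+)$. Indeed, if $f$ is orthogonal in this space to $(x+ia)^{-1}$ for all $a>0$, then the Laplace transform of $(1+\xi^2)^s\widehat f(\xi)$ vanishes, and so $f=0$.

Let $u\in H^2$ be rational and non-zero, with $\Ker H_u=\theta H^2$. For $\eps>0$, put
$$
u^\eps=u+\eps(\theta^2\psi-1),\qquad\psi(x)=\Bigl(\frac{x-i}{x+i}\Bigr)^2 .
$$
The function $\theta^2\psi-1$ is rational and lies in $H^2$, so $u^\eps\to u$ in $W^{s,2}(\bbC_+)$ as $\eps\to0$. For $h\in K_\psi$ we have $H_u(\theta h)=0$, and therefore
$$
H_{u^\eps}(\theta h)=\eps\,\bbP_+\bigl(\theta\psi\overline h-\overline{\theta h}\bigr)=\eps\,\theta\,\psi\overline h .
$$
Since $h\mapsto\psi\overline h$ is an involution of $K_\psi$, we get $H_{u^\eps}^2=\eps^2$ on the two-dimensional space $\theta K_\psi$.\qed

\subsection{Conclusion}

Let $\Omega_n$ be the set of all $u_0\in W^{s,2}(\bbC_+)$ such that
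$$
\int_1^R t^{-2s}\norm{\abs{D}^su(t)}\,dt>n\quad\text{for some }R>1 .
$$
It is open, by continuous dependence on the initial datum. It contains every $u_0$ of Proposition~\ref{prp.growth}, since for such data the integrand is at least $c/t$ for some $c>0$ and all large $t$. So $\Omega_n$ is dense by Proposition~\ref{prp.dense}. By Baire's theorem, $\bigcap_{n\geq1}\Omega_n$ is the required dense $G_\delta$ set.\qed

\end{document}
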